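\documentclass[12pt,onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Prb}{\mathsf{P}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\DoF}{\mathsf{DoF}}

\begin{document}

\title{Degrees of Freedom of Sparse Massive MIMO: A Short Proof by Dimension Counting}
\author{Claude}
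\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a massive MIMO system with $K$ users, coherence time $T$, and a sparse channel that the receiver does not know. Zhang, Yuan, and Zhang showed that it has at least $(1-e^{-\eta})K(1-1/T)$ degrees of freedom (DoF) once the number of receive antennas is of order $TK^3+\eta K^2$. Their proof rests on a theorem about local minima in $\ell_1$-regularized dictionary learning. We give a short, self-contained proof under the random channel model of that theorem. An entropy estimate reduces the claim to showing that one homogeneous linear system has only the zero solution. Each antenna then lowers the dimension of the solution space with probability at least of order $1/K^2$. The proof has explicit constants, covers every row sparsity below $\min\{K,T\}$, and needs no relation between $K$ and $T$.
\end{abstract}

\section{Introduction}

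\IEEEPARstart{M}{assive} multiple-input multiple-output (MIMO) systems serve $K$ single-antenna users with an array of $N\gg K$ antennas. A receiver that knows a full-rank channel obtains $K$ degrees of freedom (DoF) \cite{Telatar}. If a Rayleigh channel is unknown and changes every $T\geq 2K$ symbols, the DoF drop to $K(1-K/T)$, with or without training \cite{ZhengTse,Hassibi}.

Channels of large arrays are often sparse in the angular domain \cite{Bajwa}. Zhang, Yuan, and Zhang \cite[Theorem 1]{ZYZ} found that sparsity removes most of this loss. With $\rho<1$ the fraction of non-zero channel coefficients, their theorem gives $\DoF\geq(1-e^{-\eta})K(1-1/T)$ for every $\eta>0$, provided that
\begin{equation}\label{eq:original}
\rho\lesssim\frac1K\sqrt{\frac{T}{\log K}},\qquad K\lesssim T^2,\qquad N\gtrsim TK^3+\eta K^2.
\end{equation}
The only earlier proof we know is theirs. It views the transmitted signal as a dictionary and invokes a theorem of Gribonval, Jenatton, and Bach \cite{GJB}, which places a local minimum of an $\ell_1$-penalized cost near the true dictionary. That theorem carries the difficulty: it relies on incoherence, sparse recovery conditions, Rademacher averages, and Slepian's lemma.

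Another line of work derives DoF from the rank of a Jacobian. Koliander \emph{et al.} \cite{Koliander} treat generic block fading in this way, using B\'ezout's theorem and an entropy bound for finite-to-one maps. Xiong \emph{et al.} \cite{Xiong} treat a point-to-point channel with finitely many paths, using information dimension. Both works assume that the channel parameters have a density, whereas the coefficients in \cite{ZYZ} may be discrete and dependent. In dictionary learning, Sitharam, Tarifi, and Wang \cite{Sitharam} study the Jacobian for known supports and generic data, by the methods of rigidity theory.

In this paper, \emph{we prove the theorem of \cite{ZYZ} using only linear algebra, a second moment, and basic entropy inequalities}. The channel support and a coarse quantization of the input have bounded entropy, so revealing them to the receiver does not change the DoF. Once they are revealed, it suffices that the linearized channel equation be injective. No condition number has to be estimated, and injectivity follows by counting dimensions.

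Several ingredients have precedents. Kannu and Schniter \cite{Kannu} used the fact that an unknown support costs no DoF. Our Lemma~\ref{lem:entropy} is an elementary variant of the passage from Jacobians to DoF in \cite{Koliander,Xiong}. Isolating one dictionary element by intersecting spans is familiar from \cite{Aharon,Hillar}. Exposing rows one at a time is the standard way to bound the rank of a random matrix; see \cite{Komlos}.

\subsection{Organization}
Section II describes the system. Section III bounds the capacity, and Section IV states and proves the main theorem. Section V discusses the channel model, and Section VI concludes.

\subsection{Notation}
Logarithms are natural, and $\|\cdot\|$ is the Frobenius norm. We write $\mathsf{H}(\cdot)$ for entropy and $\mathsf{h}(\cdot)$ for differential entropy. The transposed $k$th rows of $\bX$ and $\bD$ are $\bx_k$ and $\bd_k$. Throughout, $K,T\geq2$ and
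\[
m=\min\{K,T\},\qquad D=K(T-1).
\]

\section{System Model}

\subsection{Sparse Channel}
Let $\bH=[h_{n,k}]\in\mathbb{C}^{N\times K}$ be the random channel in the angular domain. Let $\cS$ be the set of positions of its non-zero entries, and let $\cJ_n=\{k:h_{n,k}\neq0\}$ be the support of row $n$. Neither $\bH$ nor $\cS$ is known to the users or to the receiver.

\subsection{Signal Model}
In one coherence block the receiver observes
\begin{equation}\label{eq:model}
\bY=\bH\bX+\bW.
\end{equation}
Here $\bX\in\mathbb{C}^{K\times T}$ is the input, $\bW$ has independent $\mathcal{CN}(0,\sigma^2)$ entries, and $\bH,\bX,\bW$ are independent. User $k$ obeys $\Ex\|\bx_k\|^2\leq T\alpha_kP$, where $\alpha_k>0$ and $\sum_k\alpha_k=1$. With $\SNR=P/\sigma^2$, define
\[
C(\SNR)=\frac1T\sup_{p_{\bX}}I(\bX;\bY),\qquad
\DoF=\liminf_{\SNR\to\infty}\frac{C(\SNR)}{\log\SNR}.
\]
We keep $P$ fixed and let $\sigma\to0$. All our lower bounds use the \emph{Gaussian input}, which has independent entries $x_{k,t}\sim\mathcal{CN}(0,\alpha_kP)$ and contains no pilots.

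\section{Capacity Bounds}

\subsection{Capacity Upper Bound}
Revealing $\bH$ to the receiver gives $C(\SNR)\leq\Ex\log\det(\mathbf{I}+\SNR\,\bH\bH^{\mathrm H})$ \cite{Telatar}. For bounded $\bH$ it follows that
\begin{equation}\label{eq:upper}
\DoF\leq\Ex[\operatorname{rank}\bH].
\end{equation}
This bound is used only in the examples of Section V.

\subsection{Capacity Lower Bound}
Let $\cV_0$ be the $D$-dimensional space of complex $K\times T$ matrices whose first column is zero. Call the pair $(\bH,\bX)$ \emph{rigid} if the linear system
\begin{equation}\label{eq:linear}
\bA\bX+\bH\bD=\mathbf{0},\qquad \bA\in\mathbb{C}^{N\times K}\text{ vanishing outside }\cS,\quad\bD\in\cV_0,
\end{equation}
has only the solution $(\bA,\bD)=(\mathbf{0},\mathbf{0})$.

\begin{lemma}\label{lem:entropy}
For any distribution of $\bH$, the Gaussian input satisfies
\[
\liminf_{\SNR\to\infty}\frac{I(\bX;\bY)}{T\log\SNR}\geq
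\Prb\big((\bH,\bX)\text{ is rigid}\big)\,K\Big(1-\frac1T\Big).
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be the minimum of $\|\bA\bX+\bH\bD\|$ over all $\bA$ vanishing outside $\cS$ and $\bD\in\cV_0$ with $\max\{\|\bA\|,\|\bD\|\}=1$. By compactness, $\gamma>0$ exactly when $(\bH,\bX)$ is rigid. Fix $r\in(0,1)$ and let
\[
\cE=\{\gamma\geq2r,\ \|\bW\|\leq\sigma/r\}.
\]
The probability of $\cE$ does not depend on $\sigma$, and it tends to $\Prb(\gamma>0)$ as $r\to0$.

Write $\bX=[\bu,\bZ]$, where $\bu$ is the first column and $\bZ$ is regarded as a point of $\mathbb{C}^D$. Tile $\mathbb{C}^D$ by a grid of cubes of diameter $r$. Let $G$ record the support $\cS$, the cube containing $\bZ$, and whether $\cE$ occurs. Since $\bZ$ is Gaussian, its cube has finite entropy. Hence $\mathsf{H}(G)$ is bounded uniformly in $\sigma$.

Suppose that two realizations $(\bH,\bX,\bW)$ and $(\bH',\bX',\bW')$ in $\cE$ give the same $(\bY,\bu,G)$. Then $\bA=\bH'-\bH$ vanishes outside $\cS$, and $\bD=\bX'-\bX$ lies in $\cV_0$ and has $\|\bD\|\leq r$. Equality of the two outputs reads
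\[
\bA\bX+\bH\bD=\bW-\bW'-\bA\bD.
\]
Taking norms, with $t=\max\{\|\bA\|,\|\bD\|\}$, we get $2rt\leq2\sigma/r+rt$. Therefore $\|\bD\|\leq t\leq2\sigma/r^2$.

Thus, when $\cE$ occurs, $(\bY,\bu,G)$ confines $\bZ$ to a ball of radius $2\sigma/r^2$, whose volume is at most $(4\pi\sigma^2/r^4)^D$. Otherwise $G$ still confines $\bZ$ to a cube of volume at most $1$. A distribution on a set of volume $v$ has differential entropy at most $\log v$, so
\[
\mathsf{h}(\bZ\mid\bY,\bu,G)\leq\Prb(\cE)\,D\log\frac{4\pi\sigma^2}{r^4}.
\]
By the chain rule and the independence of $\bZ$ and $\bu$,
\begin{align*}
I(\bX;\bY)&\geq I(\bZ;\bY\mid\bu)\geq I(\bZ;\bY,G\mid\bu)-\mathsf{H}(G)\\
&\geq\mathsf{h}(\bZ)+\Prb(\cE)\,D\log\frac{r^4}{4\pi\sigma^2}-\mathsf{H}(G).
\end{align*}
Divide by $T\log\SNR$, let $\sigma\to0$, and then let $r\to0$.
\end{proof}

The variables $\bu$ and $G$ serve only the analysis; the bound is on $I(\bX;\bY)$ itself. Conditioning on $\bu$ removes the scaling ambiguity of the users and accounts for the factor $1-1/T$. Permutations and other distant factorizations are excluded by the cube, at bounded cost.

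\section{DoF Analysis}

\subsection{Heuristics}
Each row of \eqref{eq:linear} imposes a linear condition on $\bD$. We will show that a new row excludes any fixed $\bD\neq\mathbf{0}$ with probability at least of order $1/K^2$. There are fewer than $TK$ dimensions to remove, so on the order of $TK^3$ rows should suffice.

\subsection{Assumptions}

\textbf{Assumption 1} (Random support): The rows of $\bH$ are independent. Each $\cJ_n$ is uniform among the subsets of $\{1,\dots,K\}$ of size $s=\rho K\geq1$.

\textbf{Assumption 2} (Uncorrelated coefficients): $\Ex[h_{n,k}h_{n,l}^*\mid\cJ_n]=0$ for distinct $k,l\in\cJ_n$.

\textbf{Assumption 3} (Bounded coefficients): There are $\epsilon,M>0$ such that $\epsilon\leq|h_{n,k}|\leq M$ almost surely for $(n,k)\in\cS$. We put $\kappa=M/\epsilon$.

Assumptions 2 and 3 follow from the two coefficient assumptions of \cite{ZYZ}. Assumption 1 is the sampling model of \cite{GJB}. It is not listed in \cite{ZYZ}, but it is a hypothesis of the theorem of \cite{GJB} invoked there. Section V-A shows that the result is false if either half of it is simply omitted.

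\subsection{Main Result}

\begin{theorem}\label{thm:main}
Let Assumptions 1--3 hold with $s<\min\{K,T\}$. For any $\eta>0$ and
\[
N\geq2\kappa^2(TK^3+\eta K^2),
\]
the system \eqref{eq:model} satisfies
\begin{equation}\label{eq:main}
\DoF\geq(1-e^{-\eta})K\Big(1-\frac1T\Big),
\end{equation}
and the Gaussian input achieves this bound. If $s\leq(m+1)/2$, then $N\geq4\kappa^2(TK^2+\eta K)$ suffices.
\end{theorem}

\emph{Remark 1}: Theorem~\ref{thm:main} covers the whole range \eqref{eq:original} of \cite[Theorem 1]{ZYZ}. Indeed, $\rho<1$ gives $s<K$. The condition $\rho\leq\frac cK\sqrt{T/\log K}$ gives $s<T$ as soon as $T\log K>c^2$. This holds in the asymptotic regime to which \eqref{eq:original} refers, and for all $K,T\geq2$ if $c\leq1$. The condition $K\lesssim T^2$ is not needed. Nor is the bounded-noise approximation of \cite{ZYZ}, although the proof applies equally to any noise for which the law of $\bW/\sigma$ is fixed.

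\emph{Remark 2}: Like \cite[Theorem 1]{ZYZ}, the theorem concerns the DoF of the channel. We make no claim about the $\ell_1$ estimator or the message-passing algorithm also studied in that paper.

\subsection{Proof of Theorem \ref{thm:main}}
Almost surely, any $m$ of the vectors $\bx_k$ are linearly independent and the first column of $\bX$ has no zero entry. Fix such an $\bX$, and write $\cU_{\cJ}=\operatorname{span}\{\bx_j:j\in\cJ\}$. Say that row $n$ of $\bH$ \emph{detects} $\bD\in\cV_0$ if
\[
\sum_{j\in\cJ_n}h_{n,j}\bd_j\notin\cU_{\cJ_n}.
\]
The matrices that a given row does not detect form a subspace of $\cV_0$.

\begin{lemma}\label{lem:row}
Under the hypotheses of Theorem~\ref{thm:main}, each row detects any fixed non-zero $\bD\in\cV_0$ with probability at least
\[
p=\frac{m-s}{\kappa^2K(m-1)}.
\]
\end{lemma}

\begin{proof}
Choose $k$ with $\bd_k\neq\mathbf{0}$. The first entry of $\bd_k$ is zero and that of $\bx_k$ is not, so $\bd_k$ is not a multiple of $\bx_k$.

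We first consider the support. The event $k\in\cJ_n$ has probability $s/K$. Given this event, we may generate $\cJ_n$ by drawing a uniform $m$-set $\cB\ni k$, and then a uniform $s$-subset of $\cB$ containing $k$. The vectors indexed by $\cB$ are linearly independent, so
\[
\bigcap_{j\in\cB\setminus\{k\}}\cU_{\cB\setminus\{j\}}=\operatorname{span}\{\bx_k\}.
\]
Hence some $j\in\cB\setminus\{k\}$ satisfies $\bd_k\notin\cU_{\cB\setminus\{j\}}$. Given $\cB$, the set $\cJ_n$ omits this $j$ with probability $(m-s)/(m-1)$. Therefore
\begin{equation}\label{eq:support}
\Prb\big(k\in\cJ_n,\ \bd_k\notin\cU_{\cJ_n}\big)\geq\frac sK\cdot\frac{m-s}{m-1}.
\end{equation}

Now condition on a support for which this event occurs. Take a linear functional $f$ that vanishes on $\cU_{\cJ_n}$ but not at $\bd_k$, and put
\[
\xi=\sum_{j\in\cJ_n}h_{n,j}f(\bd_j),\qquad a=\sum_{j\in\cJ_n}|f(\bd_j)|^2>0.
\]
The row detects $\bD$ whenever $\xi\neq0$. Assumptions 2 and 3 give $\Ex[|\xi|^2\mid\cJ_n]\geq\epsilon^2a$, while the Cauchy--Schwarz inequality gives $|\xi|^2\leq sM^2a$. Thus $\Prb(\xi\neq0\mid\cJ_n)\geq1/(s\kappa^2)$. Multiplying by \eqref{eq:support} proves the lemma.
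\end{proof}

\begin{lemma}\label{lem:count}
Suppose that the rows of $\bH$ are independent, that each has at most $m$ non-zero entries, and that each detects any fixed non-zero $\bD\in\cV_0$ with probability at least $p>0$. If $N\geq2(TK+\eta)/p$, then $(\bH,\bX)$ is rigid with probability at least $1-e^{-\eta}$.
\end{lemma}

\begin{proof}
Let $\cV_n\subseteq\cV_0$ be the subspace of matrices detected by none of the first $n$ rows, and put $\phi_n=2^{\dim\cV_n}-1$. This sequence is non-increasing. Condition on the first $n-1$ rows. If $\cV_{n-1}\neq\{\mathbf{0}\}$, fix a non-zero element of it. Row $n$ detects that element with probability at least $p$, and then $\phi_n\leq\phi_{n-1}/2$. Hence $\Ex[\phi_n]\leq(1-p/2)\Ex[\phi_{n-1}]$, and
\[
\Prb(\cV_N\neq\{\mathbf{0}\})\leq\Ex[\phi_N]\leq2^{D}e^{-pN/2}\leq e^{-\eta}.
\]
Suppose that $\cV_N=\{\mathbf{0}\}$ and that $(\bA,\bD)$ solves \eqref{eq:linear}. The transposed $n$th row of $\bH\bD=-\bA\bX$ lies in $\cU_{\cJ_n}$, so no row detects $\bD$, and $\bD=\mathbf{0}$. Then $\bA\bX=\mathbf{0}$. Each row of $\bA$ has at most $m$ non-zero entries, so linear independence gives $\bA=\mathbf{0}$.
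\end{proof}

In Lemma~\ref{lem:row} we have $p\geq1/(\kappa^2K^2)$, and $p\geq1/(2\kappa^2K)$ if $s\leq(m+1)/2$. Either hypothesis on $N$ therefore gives $N\geq2(TK+\eta)/p$. By Lemma~\ref{lem:count}, averaged over $\bX$, the pair $(\bH,\bX)$ is rigid with probability at least $1-e^{-\eta}$. Lemma~\ref{lem:entropy} now yields \eqref{eq:main}. \hfill$\blacksquare$

\section{Discussion of the Channel Model}

\subsection{Necessity of the Assumptions}
Take $K\geq3$, $T>2K$, and $s=2$, and let $\eta$ be so large that the right side of \eqref{eq:main} exceeds $K-\frac12$. Let $\zeta_0,\zeta_1,\dots$ and $\zeta_1',\zeta_2',\dots$ be uniform signs, independent of each other and of the supports. In each example below, all non-zero entries are bounded and pairwise uncorrelated given $\cS$. Yet \eqref{eq:upper} gives $\DoF\leq K-\frac12$, so \eqref{eq:main} fails.

\begin{enumerate}
\item[i)] \emph{Non-uniform supports.} Let row $n$ be $(\zeta_n,\zeta_n',0,\dots,0)$. The rows are independent, but $\operatorname{rank}\bH\leq2$ for every $N$.
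\item[ii)] \emph{Dependent rows.} Let the supports be independent and uniform, and let the non-zero entries of row $n$ be $\zeta_n(1,\zeta_0)$. For every $N$, with probability $\frac12$ all rows sum to zero, and then $\operatorname{rank}\bH<K$.
\item[iii)] \emph{Large $\kappa$.} Let Assumption 1 hold, with non-zero entries $\zeta_n(1,-1)$ with probability $\kappa^2/(1+\kappa^2)$ and $\zeta_n(\kappa,\kappa)$ otherwise. All rows sum to zero with probability $(1+\kappa^{-2})^{-N}$, which is at least $\frac12$ if $N\leq\kappa^2\log2$.
\end{enumerate}
The last example shows that the constant implicit in $N\gtrsim TK^3+\eta K^2$ must depend on $\kappa$, and that the order $\kappa^2$ is correct.

\subsection{Random Support Sizes}
The same proof handles rows of varying sparsity, including the Bernoulli--Gaussian channel simulated in \cite{ZYZ}.

\begin{corollary}
Let the rows of $\bH$ be independent and identically distributed, with $\cJ_n$ uniform given its size. Suppose that $\beta=\Prb(1\leq|\cJ_n|<m)>0$. Then \eqref{eq:main} holds in each of the following cases.
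\begin{enumerate}
\item[a)] Assumptions 2 and 3 hold, and $N\geq2\kappa^2(TK^3+\eta K^2)/\beta$.
\item[b)] Given $\cS$, the non-zero entries are independent $\mathcal{CN}(0,1)$, and $N\geq2(TK^2+\eta K)/\beta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Form $\bH^\circ$ by setting to zero every row with $|\cJ_n|\geq m$. The list of these rows has entropy at most $N\log2$. A receiver given the list can simulate the channel $\bH^\circ$ by replacing the corresponding rows of $\bY$ with fresh noise. So it suffices to treat $\bH^\circ$.

Condition on $|\cJ_n|=s$, where $1\leq s<m$. In case a), Lemma~\ref{lem:row} gives a detection probability of at least $1/(\kappa^2K^2)$. In case b), $\xi\neq0$ almost surely in the proof of that lemma, so \eqref{eq:support} gives at least $1/K$. Multiply these bounds by $\beta$, and apply Lemmas~\ref{lem:count} and~\ref{lem:entropy}.
\end{proof}

Suppose that the entries of $\bH$ are non-zero independently with probability $\rho$, where $1\leq\rho K\leq m/2$. Then $\Prb(\cJ_n=\emptyset)\leq1/e$, and Markov's inequality gives $\Prb(|\cJ_n|\geq m)\leq\frac12$. Hence $\beta>\frac18$, and $N\geq16(TK^2+\eta K)$ suffices for the Bernoulli--Gaussian channel.

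\section{Conclusions}
We proved the DoF bound of Zhang, Yuan, and Zhang without dictionary-learning theory. Side information of bounded entropy reduces the bound to the injectivity of a linear map, which we established one antenna at a time. The proof applies to a wider range of sparsity levels. When $s\leq(\min\{K,T\}+1)/2$, it also lowers the sufficient number of antennas by a factor of order $K$.

\end{document}
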